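\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{{\rm e}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\xh}{\hat{\mathbf{x}}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\LARGE \bf A Volume Proof of the Recovery Theorem\\ for Minimum Complexity Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum complexity pursuit (MCP) reconstructs a signal by choosing, among the vectors that match its linear measurements, one of least quantized Kolmogorov complexity. Jalali, Maleki and Baraniuk proved that MCP succeeds with a number of Gaussian measurements proportional to the complexity of the signal. Their proof combines a $\chi^2$ tail bound with a sharp tail bound for the largest singular value of a Gaussian matrix. Is either one needed? We give a self-contained proof that uses neither. Its only estimate comes from stretching the row space of the matrix and comparing two volumes. The proof covers all values of the parameters, and it removes one term from the error bound and one from the failure probability.
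\end{abstract}

\section{Introduction}

Compressed sensing (CS) recovers a structured signal in $\R^n$ from $d<n$ linear measurements. Most decoders must be told what the structure is. Jalali, Maleki and Baraniuk \cite{JMB} showed that in principle this is unnecessary: a single decoder, \emph{minimum complexity pursuit} (MCP), recovers any signal whose quantization has a short description. Their main theorem \cite[Theorem 2]{JMB} bounds the error of MCP under noiseless Gaussian measurements. This paper gives a simpler proof of that theorem.

The difficulty is that the output of MCP is only \emph{close} to a vector with a short description, and the difference between the two depends on the measurement matrix $A$. In \cite{JMB} this difference is controlled through the largest singular value of $A$, by quoting a theorem on random matrices. However, MCP depends on $A$ only through its null space. We may therefore replace $A$ by the orthogonal projection onto its row space, whose norm is one. It remains to show that a fixed vector is unlikely to make a small angle with the null space. This follows from the determinant of one linear map, which gives exactly the exponent in \cite{JMB}.

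Sections \ref{sec:background} and \ref{sec:problem} fix the definitions and recall the theorem. Section \ref{sec:contrib} states the form in which we prove it. Section \ref{sec:related} credits earlier work. The proof is in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

\subsection{Notation}
Vectors are bold, sets are calligraphic, and $\log$ is the natural logarithm. We write $\Bc$ for the Euclidean unit ball of $\R^n$ and $\vol$ for Lebesgue measure. For $A\in\R^{d\times n}$, let $\Pi_A$ be the orthogonal projection of $\R^n$ onto the row space of $A$. Thus $\Pi_A$ and $A$ have the same null space.

\subsection{Kolmogorov complexity}
Fix a universal prefix computer \cite{LV}. For $\uv\in[0,1]^n$, let $K(\uv\,|\,n,m)$ be the length of a shortest binary program that outputs $\uv$ when given the positive integers $n$ and $m$. It is infinite if there is no such program, and finite if the entries of $\uv$ are dyadic rationals. For given $n$ and $m$, each program outputs at most one vector, and no halting program is a prefix of another.

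\section{Problem statement}\label{sec:problem}

\subsection{Kolmogorov information dimension}
Following \cite{JMB}, the complexity of $\xv\in[0,1]^n$ at resolution $m$ and its \emph{Kolmogorov information dimension} are
\[
K^{[\cdot]_m}(\xv)\triangleq\min\left\{K(\uv\,|\,n,m):\ \uv\in[0,1]^n,\ \|\xv-\uv\|_\infty\le 2^{-m}\right\},
\qquad
\kappa_{m,n}(\xv)\triangleq\frac{K^{[\cdot]_m}(\xv)}{m}.
\]
Rounding $\xv$ to $m$ bits shows that the minimum is a finite integer.

\subsection{Minimum complexity pursuit}
Let $\xv_o\in[0,1]^n$ and $A\in\R^{d\times n}$. From the measurements $A\xv_o$, MCP returns a solution $\xh_o$ of
\begin{equation}\label{eq:mcp}
\min_{\xv\in[0,1]^n}\ K^{[\cdot]_m}(\xv)\qquad\text{subject to}\qquad A\xv=A\xv_o .
\end{equation}
A solution exists because $\xv_o$ is feasible and the objective takes nonnegative integer values.

Write $\kappa=\kappa_{m,n}(\xv_o)$, and let the entries of $A$ be i.i.d.\ $\Nc(0,1)$. Theorem 2 of \cite{JMB} asserts that, for every $t\in(0,1)$,
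\begin{equation}\label{eq:original}
\P\left(\|\xv_o-\xh_o\|_2>\left(\frac{\sqrt{n/d}+2}{\sqrt{1-t}}+1\right)\frac{\sqrt n}{2^m}\right)
\le 2^{\kappa m}\ex^{\frac d2(t+\log(1-t))}+\ex^{-\frac d2}.
\end{equation}
If $d\ge n$, then $A$ is almost surely injective and $\xh_o=\xv_o$. We therefore assume $1\le d<n$, in which case $A$ almost surely has rank $d$.

\section{Our contributions}\label{sec:contrib}

\subsection{Recovery in the noiseless setting}
We prove \eqref{eq:original} with the terms $+2$ and $\ex^{-d/2}$ deleted. Each deletion strengthens the statement.

\begin{theorem}\label{thm:main}
Let $\xv_o\in[0,1]^n$, $\kappa=\kappa_{m,n}(\xv_o)$ and $t\in(0,1)$. Let $A\in\R^{d\times n}$ have i.i.d.\ $\Nc(0,1)$ entries. Outside an event of probability at most $2^{\kappa m}\ex^{\frac d2(t+\log(1-t))}$, every solution $\xh_o$ of \eqref{eq:mcp} satisfies
\begin{equation}\label{eq:main}
\|\xv_o-\xh_o\|_2\le\left(\frac{\sqrt{n/d}}{\sqrt{1-t}}+1\right)\frac{\sqrt n}{2^m}.
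\end{equation}
\end{theorem}

Section \ref{sec:proofs} contains the proof. One choice of $t$ gives the conclusion drawn in \cite{JMB}, that a small multiple of $\kappa$ measurements suffices.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, with probability at least $1-\ex^{-d/2}$,
\[
\|\xv_o-\xh_o\|_2\le\frac{4n}{\sqrt d}\,2^{-m(1-\kappa/d)}.
\]
If $m\ge3\log_2 n$ and $d\ge2\kappa$, the right side is at most $4/d$.
\end{corollary}

{\em Proof:}
Take $1-t=\ex^{-2}2^{-2\kappa m/d}$. The failure probability is at most $\ex^{td/2-d}\le\ex^{-d/2}$. The bracket in \eqref{eq:main} equals $\ex\,2^{\kappa m/d}\sqrt{n/d}+1$, which is at most $4\cdot2^{\kappa m/d}\sqrt{n/d}$. Under the last two hypotheses $2^{-m(1-\kappa/d)}\le n^{-3/2}$, so the bound is at most $4/\sqrt{nd}\le4/d$.
$\hfill\Box$

\subsection{Other measurement matrices}
The proof uses two properties of $A$: it almost surely has rank $d$, and $AQ$ has the same law as $A$ for each fixed orthogonal matrix $Q$. Theorem \ref{thm:main} therefore holds, with the same constants, for every random matrix with these properties. No independence or moment assumption is needed.

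\subsection{Discussion}
Both proofs count short programs, take a union bound and end with the triangle inequality. Beyond this, the proof in \cite{JMB} needs two estimates. One is the lower tail of a $\chi^2$ variable, obtained from its moment generating function by optimizing a Chernoff bound. The other is the quoted inequality
\[
\P\left(\sigma_{\max}(A)>\sqrt n+2\sqrt d\right)\le\ex^{-d/2},
\]
whose standard proof uses a comparison theorem for Gaussian processes and Gaussian concentration of measure \cite{DS}. In the present proof the second estimate disappears, and the volume comparison of Lemma \ref{lem:cone} takes the place of the first. The tools are linear algebra, Fubini's theorem and the inequality $1+s\le\ex^s$.

The paper \cite{JMB} also treats noise and approximately simple signals, using a different decoder, as well as subgaussian matrices. We do not reprove those extensions.

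\section{Related work}\label{sec:related}

\subsection{Complexity-based recovery}
MCP was introduced in \cite{JM11}, where the analysis already rests on the $\chi^2$ and singular value estimates. Jalali and Poor \cite{JP} developed a counterpart for stationary processes. For \emph{compressible signal pursuit}, which minimizes the residual over a fixed codebook, Jalali and Maleki \cite[Theorem 1]{JM16} obtained a guarantee from two $\chi^2$ tails alone. That argument does not give \eqref{eq:original}. Its decoder outputs an exact codeword, so the only quantization error is that of $\xv_o$, which is independent of $A$.

\subsection{Random sections and projections}
Covering a set by balls and projecting their centers at random is a classical way to bound the diameter of a random section; see \cite{LMP,LPT}. Our proof applies this scheme to the vectors of low complexity, with the counting step of \cite{JMB}. Random orthogonal projections also appear as measurement operators in CS, for example in \cite{Wakin}.

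The inequality in Lemma \ref{lem:cone} is known. Dasgupta and Gupta \cite[Lemma 2.2(a)]{DG} prove it by representing a random direction with Gaussian variables and optimizing a Chernoff bound. We prove it directly. The idea of bounding the measure of a cone by the volume of an enclosing ball is taken from the estimate for spherical caps in Ball's notes \cite[Lecture 2]{Ball}. Here a linear stretch is applied first. We have not seen this derivation of the inequality elsewhere, although it is elementary enough that it may be known.

\section{Proof of the main result}\label{sec:proofs}

\subsection{A useful lemma}
Fix $t\in(0,1)$ and define a cone around the null space of $A$ by
\[
\Cc_A\triangleq\left\{\zv\in\R^n:\ \|\Pi_A\zv\|_2<\rho\|\zv\|_2\right\},
\qquad
\rho\triangleq\sqrt{(1-t)d/n}.
\]

\begin{lemma}\label{lem:cone}
For every fixed $\hv\in\R^n$, we have $\P(\hv\in\Cc_A)\le(1-t)^{d/2}\ex^{td/2}$.
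\end{lemma}

{\em Proof:}
First fix $A$ of rank $d$. Let $T$ be the linear map that multiplies the row space by $(1-t)^{-1/2}$ and is the identity on the null space. Then $\det T=(1-t)^{-d/2}$. For $\zv\in\Cc_A\cap\Bc$, the Pythagorean theorem gives
\[
\|T\zv\|_2^2=\|\zv\|_2^2+\frac{t}{1-t}\,\|\Pi_A\zv\|_2^2\le1+\frac{td}{n}\le\ex^{td/n}.
\]
So $T$ maps $\Cc_A\cap\Bc$ into a ball of radius $\ex^{td/(2n)}$. Comparing volumes,
\begin{equation}\label{eq:volume}
(1-t)^{-d/2}\vol(\Cc_A\cap\Bc)\le\ex^{td/2}\vol(\Bc).
\end{equation}

Now let $A$ be random. Since $\mathbf 0\notin\Cc_A$, we may assume $\hv\ne\mathbf 0$. For orthogonal $Q$ we have $\Pi_{AQ}=Q^T\Pi_AQ$, so $Q\hv\in\Cc_A$ if and only if $\hv\in\Cc_{AQ}$. Because $AQ$ has the same law as $A$ and $\Cc_A$ is a cone, $\P(\hv\in\Cc_A)$ is the same for all nonzero $\hv$. It therefore equals its average over $\Bc$. By Fubini's theorem and \eqref{eq:volume},
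\[
\P(\hv\in\Cc_A)=\frac{\E[\vol(\Cc_A\cap\Bc)]}{\vol(\Bc)}\le(1-t)^{d/2}\ex^{td/2}.
\]
$\hfill\Box$

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Uc\triangleq\{\uv\in[0,1]^n:K(\uv\,|\,n,m)\le\kappa m\}$, a set that does not depend on $A$. The halting programs of length at most $\kappa m$ are prefix-free, so they remain distinct when padded with zeros to length $\kappa m$. Hence $|\Uc|\le2^{\kappa m}$. By Lemma \ref{lem:cone} and the union bound, outside an event of probability at most $2^{\kappa m}\ex^{\frac d2(t+\log(1-t))}$ we have
\begin{equation}\label{eq:good}
\rho\,\|\xv_o-\uv\|_2\le\|\Pi_A(\xv_o-\uv)\|_2\qquad\text{for all }\uv\in\Uc.
\end{equation}

Assume \eqref{eq:good}, and let $\xh_o$ solve \eqref{eq:mcp}. Since $\xv_o$ is feasible, $K^{[\cdot]_m}(\xh_o)\le\kappa m$. So some $\uv\in\Uc$ satisfies $\|\xh_o-\uv\|_\infty\le2^{-m}$, and hence $\|\xh_o-\uv\|_2\le2^{-m}\sqrt n$. The constraint $A\xh_o=A\xv_o$ says that $\Pi_A\xh_o=\Pi_A\xv_o$. Therefore
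\[
\rho\,\|\xv_o-\uv\|_2\le\|\Pi_A(\xh_o-\uv)\|_2\le\|\xh_o-\uv\|_2\le2^{-m}\sqrt n .
\]
The triangle inequality now gives $\|\xv_o-\xh_o\|_2\le(\rho^{-1}+1)\,2^{-m}\sqrt n$, which is \eqref{eq:main}.
$\hfill\Box$

\section{Conclusions}\label{sec:conclusion}
The recovery theorem for MCP follows from two facts: there are few short programs, and a narrow cone around the null space occupies a small part of the unit ball. The second fact is proved by one linear stretch. The singular values of the measurement matrix play no role, and the two terms they contribute to the original bound can be dropped.

\begin{thebibliography}{99}

\bibitem{JMB}
S.~Jalali, A.~Maleki, and R.~G.~Baraniuk, ``Minimum complexity pursuit for universal compressed sensing,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, 2014. Theorem numbers refer to arXiv:1208.5814.

\bibitem{LV}
M.~Li and P.~Vit\'anyi, \emph{An Introduction to Kolmogorov Complexity and Its Applications}, 4th ed. Springer, 2019.

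\bibitem{DS}
K.~R.~Davidson and S.~J.~Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~I. North-Holland, 2001, pp.~317--366.

\bibitem{JM11}
S.~Jalali and A.~Maleki, ``Minimum complexity pursuit,'' in \emph{Proc. Allerton Conf. Communication, Control, and Computing}, 2011. arXiv:1110.3561.

\bibitem{JP}
S.~Jalali and H.~V.~Poor, ``Universal compressed sensing,'' arXiv:1406.7807.

\bibitem{JM16}
S.~Jalali and A.~Maleki, ``From compression to compressed sensing,'' arXiv:1212.4210.

\bibitem{LMP}
A.~E.~Litvak, V.~D.~Milman, and A.~Pajor, ``The covering numbers and `low $M^*$-estimate' for quasi-convex bodies,'' \emph{Proc. Amer. Math. Soc.}, vol.~127, pp.~1499--1507, 1999.

\bibitem{LPT}
A.~E.~Litvak, A.~Pajor, and N.~Tomczak-Jaegermann, ``Diameters of sections and coverings of convex bodies,'' \emph{J. Funct. Anal.}, vol.~231, pp.~438--457, 2006.

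\bibitem{Wakin}
M.~B.~Wakin, ``Manifold-based signal recovery and parameter estimation from compressive measurements,'' arXiv:1002.1247.

\bibitem{DG}
S.~Dasgupta and A.~Gupta, ``An elementary proof of a theorem of Johnson and Lindenstrauss,'' \emph{Random Struct. Algorithms}, vol.~22, pp.~60--65, 2003.

\bibitem{Ball}
K.~Ball, ``An elementary introduction to modern convex geometry,'' in \emph{Flavors of Geometry}, MSRI Publications, vol.~31. Cambridge Univ. Press, 1997, pp.~1--58.

\end{thebibliography}

\end{document}
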